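\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{On abelian Moore graphs of diameter two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An abelian Cayley graph of diameter two has at most $\binom{d+2}{2}-\alpha-\beta$ vertices, where $d$ is the size of the connection set and $\alpha$, $\beta$ are the numbers of involutions and of inverse pairs in it. In 2020, Leung and Zhou (J. Combin. Theory Ser. A, 171: 105157, 2020) determined when an undirected graph with $\alpha=0$ attains this bound, by proving the Golomb--Welch conjecture for lattice tilings of radius two. That conjecture does not cover connection sets containing involutions, and so it covers no graph of odd degree. Nor does it cover mixed graphs. In this paper, we settle all the remaining cases and show that exactly eight graphs, undirected, directed or mixed, attain the bound. In particular, an abelian Cayley graph of odd degree $d$ and diameter two can have $(d+1)^2/2$ vertices only when $d=3$.
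\end{abstract}

\section{Introduction}
The degree--diameter problem asks for the largest order of a graph with given degree and diameter; see the survey \cite{MS13}. Its restriction to Cayley graphs of abelian groups is closely related to lattice coverings and to coding theory \cite{DF04}.

Let $G$ be a finite abelian group with identity $e$, and let $S\subseteq G\setminus\{e\}$. The \emph{Cayley graph} $\Cay(G,S)$ has vertex set $G$ and an arc from $g$ to $gs$ for all $g\in G$ and $s\in S$. Two opposite arcs are regarded as one edge, so in general this is a \emph{mixed graph}. We say that it has \emph{type} $(\alpha,\beta,\gamma)$ if $S$ consists of $\alpha$ involutions, $\beta$ pairs $\{s,s^{-1}\}$ with $s\ne s^{-1}$, and $\gamma$ elements whose inverses are not in $S$. Its \emph{degree} is $d=|S|=\alpha+2\beta+\gamma$, and it is undirected exactly when $\gamma=0$.

The diameter is at most two if and only if every element of $G$ is a product of two elements of $S\cup\{e\}$. There are $\binom{d+2}{2}$ unordered pairs of such elements, repetition allowed, and $1+\alpha+\beta$ of them have product $e$. Hence a graph of diameter at most two satisfies
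\begin{equation}\label{bound}
|G|\le M(\alpha,\beta,\gamma):=\binom{d+2}{2}-\alpha-\beta .
\end{equation}
This is the \emph{abelian Moore bound} for diameter two. For undirected graphs of degree $d$, its largest value is $d^2/2+d+1$ if $d$ is even (with $\alpha=0$) and $(d+1)^2/2$ if $d$ is odd (with $\alpha=1$); see \cite{DF04,L14}. For mixed graphs, bounds of this kind were studied by L\'opez, P\'erez-Ros\'es and Pujol\`as \cite{LPP17} and by Dalf\'o, Fiol and L\'opez \cite{DFL20}.

\begin{definition}
Let $|G|>1$. We call $\Cay(G,S)$ an abelian Moore graph if its diameter is at most two and equality holds in \eqref{bound}.
\end{definition}

An abelian Moore graph of type $(0,\beta,0)$ corresponds to a lattice tiling of $\Z^\beta$ by Lee spheres of radius two. Golomb and Welch \cite{GW70} conjectured that Lee spheres of radius at least two never tile $\Z^\beta$ when $\beta\ge3$. For lattice tilings of radius two, Horak and Gro\v{s}ek \cite{HG14} confirmed this for $\beta\le12$. Kim \cite{K17} and Zhang and Zhou \cite{ZZ19} excluded many more dimensions, and Leung and Zhou \cite{LZ20} excluded all $\beta\ge3$. Recently, Xiao and Zhou \cite{XZ26} studied group ring equations for general radius, and Chen, Huang and Luo announced proofs of the conjecture for lattice tilings \cite{CHL26a} and for arbitrary tilings \cite{CHL26b}.

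These results concern the case $\alpha=\gamma=0$. They do not apply to graphs of odd degree, whose connection sets always contain an involution, or to graphs with directed arcs. Abelian Moore graphs of type $(2,\beta,0)$ miss the bound $d^2/2+d+1$ by one, so this type is related to the defect one problem studied by He \cite{H21}. To our knowledge, the following problem has remained open, already for $\alpha=1$ and $\gamma=0$.

\begin{problem}
Determine the abelian Moore graphs of every type $(\alpha,\beta,\gamma)$.
\end{problem}

We give a complete solution. The case $\alpha=\gamma=0$ of the next theorem is the result of Leung and Zhou, which we quote. All other cases are proved here.

\begin{theorem}\label{mainthm}
The graph $\Cay(G,S)$ is an abelian Moore graph if and only if, up to a group isomorphism, $(G,S)$ is one of the following eight pairs, written additively.
\begin{center}
\upshape
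\begin{tabular}{clll}
\toprule
$|G|$ & $(\alpha,\beta,\gamma)$ & $G$ & $S$\\
\midrule
2 & $(1,0,0)$ & $\Z_2$ & $\{1\}$\\
3 & $(0,0,1)$ & $\Z_3$ & $\{1\}$\\
4 & $(2,0,0)$ & $\Z_2^2$ & $\{(1,0),(0,1)\}$\\
5 & $(0,1,0)$ & $\Z_5$ & $\{\pm1\}$\\
8 & $(1,1,0)$ & $\Z_8$ & $\{\pm1,4\}$\\
12 & $(2,1,0)$ & $\Z_2^2\times\Z_3$ & $\{(1,0,0),(0,1,0),(1,1,\pm1)\}$\\
13 & $(0,2,0)$ & $\Z_{13}$ & $\{\pm1,\pm5\}$\\
16 & $(5,0,0)$ & $\Z_2^4$ & $\{1000,0100,0010,0001,1111\}$\\
\bottomrule
\end{tabular}
\end{center}
\end{theorem}

\begin{corollary}\label{oddcor}
An undirected abelian Cayley graph of odd degree $d\ge5$ and diameter two has at most $(d+1)^2/2-2$ vertices. This bound is attained for $d=5$.
\end{corollary}

Theorem~\ref{mainthm} also has a formulation in terms of codes. Give $\Z_2^\alpha\times\Z^\beta$ the sum of the Hamming metric on the first factor and the Lee metric on the second.

\begin{corollary}\label{codecor}
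Let $\alpha+\beta\ge1$. Some subgroup of $\Z_2^\alpha\times\Z^\beta$ is a perfect code of radius two if and only if
\[(\alpha,\beta)\in\{(1,0),(2,0),(5,0),(0,1),(1,1),(2,1),(0,2)\}.\]
\end{corollary}

Section~\ref{prelim} collects the facts on characters that we need and expresses the problem as a group ring equation. Section~\ref{mainsec} contains the proofs of Theorem~\ref{mainthm} and its corollaries.

\section{Preliminaries}\label{prelim}
\subsection{Group rings and characters}
Groups are written multiplicatively unless stated otherwise. A subset $A$ of $G$ is identified with the element $\sum_{g\in A}g$ of the group ring $\Z[G]$, and we put $A^{(j)}=\sum_{g\in A}g^j$ for $j\in\Z$. Let $\widehat G$ be the character group of $G$, with trivial character $1$. For $\chi\in\widehat G$, the sum $\chi(A)=\sum_{g\in A}\chi(g)$ lies in $R=\Z[\zeta_{|G|}]$, where $\zeta_m$ is a primitive $m$-th root of unity. These sums determine $A$, and Parseval's identity gives
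\[\sum_{\chi\in\widehat G}|\chi(A)|^2=|G||A|.\]
The Galois conjugates of $\chi(A)$ are the numbers $\chi^j(A)$ with $j$ coprime to the order of $\chi$.

For a prime $p$, let $G_p$ be the Sylow $p$-subgroup of $G$. A \emph{$p$-character} is a character whose order is a power of $p$, possibly $1$. All prime ideals below are ideals of $R$.

\begin{lemma}\label{basic}
Let $A\subseteq G$ and let $p$ be a prime.
\begin{enumerate}
\item[(1)] If $\chi\in\widehat G$ and $\psi$ is a $p$-character, then $(\chi\psi)(A)\equiv\chi(A)$ modulo every prime ideal above $p$.
\item[(2)] The sum of $\psi(A)$ over the $|G_p|$ different $p$-characters $\psi$ is a nonnegative integer multiple of $|G_p|$.
\end{enumerate}
\end{lemma}
\begin{proof}
A field of characteristic $p$ has no root of unity of $p$-power order other than $1$, which gives (1). By orthogonality, the sum in (2) is $|G_p|$ times the number of elements of $A$ of order coprime to $p$.
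\end{proof}

We will also use two elementary facts about integers.

\begin{lemma}\label{elem}
\begin{enumerate}
\item[(1)] Let $a\ge1$. Then $2^a-1$ is a square only for $a=1$, and $2^a+1$ is a square only for $a=3$.
\item[(2)] If neither of the integers $y$ and $y+1$ has an odd prime divisor, then $y=1$ or $y=-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $a\ge2$ we have $2^a-1\equiv3\pmod4$. If $2^a+1=y^2$ with $y>0$, then $y-1$ and $y+1$ are both powers of $2$, so $y=3$. In (2), both integers are nonzero and the odd one is $\pm1$.
\end{proof}

\subsection{Group ring representation of abelian Moore graphs}
For $\alpha=\gamma=0$, the following equation is the one used in \cite{LZ20,ZZ19}.

\begin{theorem}\label{groupring}
Let $|G|>1$ and let $\Cay(G,S)$ have type $(\alpha,\beta,\gamma)$. Put $T=S\cup\{e\}$ and $n=\alpha+\beta$. The following are equivalent:
\begin{enumerate}
\item[(1)] $\Cay(G,S)$ is an abelian Moore graph;
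\item[(2)] every $g\ne e$ equals $uv$ for exactly one unordered pair of elements $u,v\in T$, where $u=v$ is allowed;
\item[(3)] $T^2+T^{(2)}=2G+2ne$.
\end{enumerate}
\end{theorem}
\begin{proof}
Exactly $M(\alpha,\beta,\gamma)-1$ unordered pairs have a product other than $e$, so (1) and (2) are equivalent. The element $T^2+T^{(2)}$ is twice the sum of the products of all unordered pairs, and $n+1$ of these products equal $e$. Hence (2) and (3) are equivalent.
\end{proof}

We need one result on lattice tilings.

\begin{theorem}[\cite{LZ20}]\label{LZ}
Let $\beta\ge3$. There is no homomorphism from $\Z^\beta$ to an abelian group $G$ that maps the Lee sphere $\{x\in\Z^\beta:\ \sum_i|x_i|\le2\}$ bijectively onto $G$.
\end{theorem}

\section{Proof of Theorem~\ref{mainthm}}\label{mainsec}
Let $\Cay(G,S)$ be an abelian Moore graph of type $(\alpha,\beta,\gamma)$. We write
\[T=S\cup\{e\},\qquad k=|T|,\qquad n=\alpha+\beta,\qquad \theta(\chi)=\chi(T).\]
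Note that $T$ generates $G$ and that $\theta(1)=k$. Applying characters to Theorem~\ref{groupring}(3), we obtain $2|G|=k^2+k-2n$ and
\begin{equation}\label{main}
\theta(\chi)^2+\theta(\chi^2)=2n\qquad\text{for all }\chi\ne1.
\end{equation}

Zhang and Zhou \cite{ZZ19} studied \eqref{main} for $\alpha=\gamma=0$ by means of characters of small order and reduction modulo primes, and we use both of these tools. The additional ingredient is that a character $\varepsilon$ of order two, when it exists, gives $\theta(\chi\varepsilon)=\pm\theta(\chi)$ for all $\chi$ with $\chi^2\ne1$. We compute this sign in two ways, modulo two different odd primes dividing $|G|$. Comparing the answers leaves only very special values of $n$, which are then excluded by characters of small order. Graphs with $\gamma>0$ are handled separately, by iterating the map $x\mapsto2n-x^2$.

We begin with several lemmas. Put
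\[F(X)=X^2+X-2n.\]
The roots of $F$ have sum $-1$ and product $-2n$. So if an odd prime $p$ divides an integer root of $F$, then $p$ divides $n$ and does not divide the other root.

If $\psi\ne1$ has odd order, then the sequence $x_j=\theta(\psi^{2^j})$, $j\ge0$, is periodic. By \eqref{main}, it satisfies
\begin{equation}\label{diff}
x_{j+2}-x_{j+1}=-(x_{j+1}+x_j)(x_{j+1}-x_j).
\end{equation}

\begin{lemma}\label{contract}
Let $\psi\ne1$ be a character of odd order, and let $p$ be an odd prime. If $\theta(\psi)$ lies in every prime ideal above $p$, then $\theta(\psi)$ is an integer root of $F$ divisible by $p$.
\end{lemma}
\begin{proof}
Fix a prime ideal $\mathfrak p$ above $p$. By the hypothesis, every Galois conjugate of $\theta(\psi)$ lies in $\mathfrak p$. In particular, $x_j=\theta(\psi^{2^j})\in\mathfrak p$ for all $j$. Applying \eqref{diff} over a full period gives $x_1-x_0=c(x_1-x_0)$ for some $c\in\mathfrak p$. Since $c\ne1$, we have $x_1=x_0$, and \eqref{main} becomes $F(x_0)=0$.

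The other root $-1-x_0$ of $F$ is not in $\mathfrak p$, so it is not a conjugate of $x_0$. Therefore $x_0$ is rational, and $x_0\in\Z\cap\mathfrak p=p\Z$.
\end{proof}

In Lemmas~\ref{invol}--\ref{opposite} we assume that $\gamma=0$ and $\alpha\ge1$. Then $|G|$ is even and every $\theta(\chi)$ is real.

\begin{lemma}\label{invol}
We have $\alpha=t^2+1$ for some $t\in\{0,1,2\}$, and
\[k=2n-t^2,\qquad 2|G|=(k-t)(k+t).\]
Every character $\varepsilon$ of order two satisfies $\theta(\varepsilon)=\pm t$. The number of $g\in G$ with $g^2=e$ is $2$, $4$ or $16$ for $t=0$, $1$ or $2$, respectively.
\end{lemma}
\begin{proof}
Here $k=2n+1-\alpha$. If $\varepsilon$ has order two, then $\theta(\varepsilon)$ is an integer, and \eqref{main} gives $\theta(\varepsilon)^2=2n-k=\alpha-1$. So $\alpha=t^2+1$ with $t=|\theta(\varepsilon)|$. It follows that $k=2n-t^2$ and $2|G|=k^2+k-2n=k^2-t^2$.

Let $g=uv$ be an involution, with $u,v\in T$. Then $g=u^{-1}v^{-1}$ as well, so $\{u,v\}=\{u^{-1},v^{-1}\}$ by Theorem~\ref{groupring}(2). As $uv\ne e$, the elements $u,v$ satisfy $u^2=v^2=e$ and are distinct. Conversely, different pairs of this kind give different involutions. Hence the subgroup $\{g\in G:\ g^2=e\}$ has order
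\[1+\binom{\alpha+1}{2}=\frac{(t^2-t+2)(t^2+t+2)}{2}.\]
Both factors in the numerator must be powers of $2$. For $t\ge3$ their ratio lies strictly between $1$ and $2$, so $t\le2$.
\end{proof}

\begin{lemma}\label{small}
\begin{enumerate}
\item[(1)] If $3$ divides $|G|$, then $8n+1$ is a square.
\item[(2)] If $G$ has an element of order $4$, then $2n-t$ or $2n+t$ is a square.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\chi$ has order $3$ or $4$, then $\theta(\chi)$ is a real element of $\Z[\zeta_3]$ or $\Z[\zeta_4]$, and so it is an integer. For order $3$ we have $\theta(\chi^2)=\overline{\theta(\chi)}=\theta(\chi)$, so $F$ has an integer root. For order $4$ we have $\theta(\chi)^2=2n-\theta(\chi^2)=2n\mp t$.
\end{proof}

Fix a character $\varepsilon$ of order two, and let $\chi\ne1$ have odd order. Then $\theta(\chi)\ne0$. Indeed, otherwise $\theta(\chi^2)=2n\ge k$, so $\chi^2$ would be trivial on the generating set $T$. (This argument appears for a related equation in \cite[Lemma 2.7]{ZG22}.) Since $(\chi\varepsilon)^2=\chi^2$, Equation \eqref{main} gives $\theta(\chi\varepsilon)^2=\theta(\chi)^2$. We may therefore define
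\[\sigma(\chi)=\frac{\theta(\chi\varepsilon)}{\theta(\chi)}\in\{1,-1\}.\]

\begin{lemma}\label{key}
Let $p,q$ be distinct odd primes. Let $\psi$ be a nontrivial $p$-character and $\varphi$ a nontrivial $q$-character with $\sigma(\psi)\ne\sigma(\varphi)$. Then at least one of the following holds:
\begin{enumerate}
\item[(a)] $\theta(\psi)$ is an integer root of $F$ divisible by $q$;
\item[(b)] $\theta(\varphi)$ is an integer root of $F$ divisible by $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that (a) fails. By Lemma~\ref{contract}, some prime ideal $\mathfrak q$ above $q$ does not contain $\theta(\psi)$. By Lemma~\ref{basic}(1),
\[\sigma(\psi\varphi)\theta(\psi)\equiv\sigma(\psi\varphi)\theta(\psi\varphi)=\theta(\psi\varphi\varepsilon)\equiv\theta(\psi\varepsilon)=\sigma(\psi)\theta(\psi)\pmod{\mathfrak q}.\]
As $q$ is odd, this gives $\sigma(\psi\varphi)=\sigma(\psi)$. If (b) also fails, the same argument gives $\sigma(\psi\varphi)=\sigma(\varphi)$, contrary to the hypothesis.
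\end{proof}

\begin{lemma}\label{opposite}
Let $t\in\{1,2\}$, and let $p\mid k-t$ and $q\mid k+t$ be odd primes. Then $p$ and $q$ are distinct divisors of $|G|$, and $\sigma(\psi)\ne\sigma(\varphi)$ for every nontrivial $p$-character $\psi$ and every nontrivial $q$-character $\varphi$.
\end{lemma}
\begin{proof}
Both primes divide $|G|$ by Lemma~\ref{invol}, and they are distinct because neither divides $2t$. Modulo a prime ideal above $p$, we have $\theta(\psi)\equiv k\equiv t$ and $\theta(\psi\varepsilon)\equiv\theta(\varepsilon)=\pm t$. Hence $\sigma(\psi)=\theta(\varepsilon)/t$. Modulo a prime ideal above $q$, we have $\theta(\varphi)\equiv k\equiv-t$ and $\theta(\varphi\varepsilon)\equiv\theta(\varepsilon)$. Hence $\sigma(\varphi)=-\theta(\varepsilon)/t$.
\end{proof}

We now treat the case $\gamma>0$, and then the three values of $\alpha$ left by Lemma~\ref{invol}.

\subsection{$\gamma>0$}
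\begin{proposition}\label{prop1}
If $\gamma>0$, then $(\alpha,\beta,\gamma)=(0,0,1)$.
\end{proposition}
\begin{proof}
{\bf Case 1: $n=0$.}

A character $\varepsilon$ of order two would give $\theta(\varepsilon)^2=-k$ with $\theta(\varepsilon)\in\Z$. So $|G|$ is odd. Let $\mu$ be the maximum of $|\theta(\chi)|$ over $\chi\ne1$. Since $|\theta(\chi)|^2=|\theta(\chi^2)|$, we have $\mu^2\le\mu$, that is, $\mu\le1$. Parseval's identity now gives $k|G|-k^2\le|G|-1$. As $k\ge2$, this means $|G|\le k+1$. But $|G|=k(k+1)/2$, so $k=2$ and $\gamma=1$.

\medskip
{\bf Case 2: $n\ge1$.}

We show that every $\theta(\chi)$ is real. This implies $T=T^{(-1)}$, which contradicts $\gamma>0$.

First let $\chi$ have order $2^j$ with $j\ge1$. If $j=1$, then $\theta(\chi)\in\Z$, and \eqref{main} shows that $k\le2n$. If $j\ge2$, then by induction $\theta(\chi^2)$ is real and $\theta(\chi^2)\le k\le2n$. Thus $\theta(\chi)^2\ge0$, and $\theta(\chi)$ is real.

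Now suppose that the order of $\chi$ is not a power of $2$. The sequence $x_j=\theta(\chi^{2^j})$ is bounded and satisfies $x_{j+1}=2n-x_j^2$ for all $j\ge0$. It is a classical fact of complex dynamics that such a sequence is real, and we include a proof.

If $n=1$, write $x_0=-(w+w^{-1})$ with $w\in\mathbb C\setminus\{0\}$. Then $x_j=-(w^{2^j}+w^{-2^j})$. Boundedness forces $|w|=1$, so $x_0$ is real.

If $n\ge2$, then $|x_j|\ge2n-1$ implies
\[|x_{j+1}|\ge|x_j|^2-2n\ge|x_j|+(2n-2)(2n-1)-2n\ge|x_j|+2,\]
which makes the sequence unbounded. So $|x_j|<2n-1$ for all $j$, and
\[(\re x_j)^2\ge\re(x_j^2)=2n-\re x_{j+1}>1.\]
Hence $|\im x_{j+1}|=2|\re x_j|\,|\im x_j|\ge2|\im x_j|$. Boundedness forces $\im x_0=0$.
\end{proof}

\subsection{$\gamma=0$ and $\alpha=1$}
\begin{proposition}\label{prop2}
If $\gamma=0$ and $\alpha=1$, then $\beta\le1$.
\end{proposition}
\begin{proof}
By Lemma~\ref{invol}, we have $k=2n$, $|G|=2n^2$ and $\theta(\varepsilon)=0$, and $G_2$ is cyclic. We must show that $n\le2$.

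\medskip
{\bf Case 1: $n$ has an odd prime divisor.}

Let $p$ be any odd prime dividing $n$, and let $\psi$ be a nontrivial $p$-character. Then $\theta(\psi)\equiv k\equiv0$ modulo every prime ideal above $p$. By Lemma~\ref{contract},
\begin{equation}\label{root}
\theta(\psi)\text{ is the integer root of }F\text{ that is divisible by }p.
\end{equation}
Thus $2n=s(s+1)$ for some integer $s\ge2$, and the roots of $F$ are $s$ and $-s-1$. In particular, $2n$ is not a square. By Lemma~\ref{small}(2), the cyclic group $G_2$ has order two, so $n$ is odd.

If $s=2$, then $|G|=18$ and $k=6$. By \eqref{root}, the sum of $\theta(\psi)$ over the nine $3$-characters is $6+8\cdot(-3)<0$. This contradicts Lemma~\ref{basic}(2).

Hence $s\ge3$. Since $4\nmid s(s+1)$, there are odd primes $p\mid s$ and $q\mid s+1$. We claim that $\sigma$ takes both values on the nontrivial $p$-characters. Let $T_\pm=\{g\in T:\ \varepsilon(g)=\pm1\}$. As $\theta(\varepsilon)=0$, each of these sets has size $n$, and
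\[2\psi(T_\pm)=\theta(\psi)\pm\theta(\psi\varepsilon).\]
If $\sigma$ were constant on the nontrivial $p$-characters, they would all vanish on $T_+$ or all vanish on $T_-$. By Lemma~\ref{basic}(2), $|G_p|$ would then divide $n$. This is impossible, because $p\mid n$ and $|G_p|$ is the $p$-part of $n^2$. The claim follows.

Choose a nontrivial $q$-character $\varphi$, and then a nontrivial $p$-character $\psi$ with $\sigma(\psi)\ne\sigma(\varphi)$. By \eqref{root}, $\theta(\psi)=s$ and $\theta(\varphi)=-s-1$. Since $q\nmid s$ and $p\nmid s+1$, this contradicts Lemma~\ref{key}.

\medskip
{\bf Case 2: $n$ is a power of $2$ and $n\ge2$.}

Now $G$ is a cyclic $2$-group of order at least $8$. Let $\chi$ have order $8$, and put $s=\theta(\chi^2)$. Then $s$ is an integer with $s^2=2n$, so $s=\pm2^b$ for some $b\ge1$. Moreover,
\[\theta(\chi)^2=2n-s=s(s-1),\qquad\theta(\chi)\in\Z[\sqrt2].\]
Hence $s(s-1)$ is a square or twice a square, and its odd part $|s-1|$ is a square. By Lemma~\ref{elem}(1), $s=2$ or $s=-8$. The first value gives $n=2$.

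Suppose that $s=-8$, so that $n=32$. On characters of order $8$, the function $\theta$ takes both of the conjugate values $\pm6\sqrt2$. Each of these characters is the square of a character of order $16$. By \eqref{main}, both $64-6\sqrt2$ and $64+6\sqrt2$ are squares in $\Q(\zeta_{16})$, and so is their product $4024=2^3\cdot503$. This is impossible, since the prime $503$ is unramified in $\Q(\zeta_{16})$.
\end{proof}

\subsection{$\gamma=0$ and $\alpha=2$}
\begin{proposition}\label{prop3}
If $\gamma=0$ and $\alpha=2$, then $\beta\le1$.
\end{proposition}
\begin{proof}
Here $t=1$, and Lemma~\ref{invol} gives
\[k-t=2(n-1),\qquad k+t=2n,\qquad|G|=2n(n-1).\]
Suppose that $\beta\ge2$, that is, $n\ge4$.

\medskip
{\bf Case 1: both $n-1$ and $n$ have odd prime divisors.}

Let $p\mid n-1$ and $q\mid n$ be any odd primes. By Lemma~\ref{opposite}, we can apply Lemma~\ref{key} to any nontrivial $p$-character $\psi$ and any nontrivial $q$-character $\varphi$. Since $p\nmid n$, alternative (b) is impossible. So $\theta(\psi)$ is an integer root $x$ of $F$ divisible by $q$. Only one root is divisible by a given $q$. Hence $x$ does not depend on $p$ or $\psi$, and it is divisible by every odd prime divisor of $n$. As $2n=x(x+1)$, the number $x+1$ has no odd prime divisor.

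By Lemma~\ref{basic}(2), $|G_p|$ divides $k+(|G_p|-1)x$. It therefore divides
\[k-x=2n-1-x=(x-1)(x+1),\]
and so it divides $x-1$. On the other hand, $|G_p|$ is the full $p$-part of
\[2(n-1)=(x-1)(x+2).\]
Thus $p\nmid x+2$. This holds for every odd prime $p\mid n-1$, so $x+2$ has no odd prime divisor either. By Lemma~\ref{elem}(2), $x=0$ or $x=-3$. Then $n=0$ or $n=3$, contrary to $n\ge4$.

\medskip
{\bf Case 2: $n=2^a$ or $n=2^a+1$, where $a\ge2$.}

In this case $8$ divides $|G|$, while only four elements satisfy $g^2=e$. So $G$ has an element of order $4$, and $2n-1$ or $2n+1$ is a square by Lemma~\ref{small}(2). An odd square is congruent to $1$ modulo $8$, so this square is $2^{a+1}+1$. By Lemma~\ref{elem}(1), $a=2$, and so $n\in\{4,5\}$.

If $n=4$, then $|G|=24$ and $8n+1=33$, which contradicts Lemma~\ref{small}(1).

If $n=5$, then $|G|=40$. Let $\chi$ have order $5$, and put $x=\theta(\chi)$ and $y=\theta(\chi^2)$. Then $x,y\in\Q(\sqrt5)$ and $\theta(\chi^4)=x$, so
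\[x^2+y=10=y^2+x.\]
Subtracting gives $y=x$ or $y=1-x$. Hence $x^2+x-10=0$ or $x^2-x-9=0$. The discriminants are $41$ and $37$, so neither equation has a root in $\Q(\sqrt5)$.
\end{proof}

\subsection{$\gamma=0$ and $\alpha=5$}
\begin{proposition}\label{prop4}
If $\gamma=0$ and $\alpha=5$, then $\beta=0$.
\end{proposition}
\begin{proof}
Here $t=2$. By Lemma~\ref{invol}, $|G|=2(n-1)(n-3)$ is divisible by $16$, so $n$ is odd. Write $n=2m+1$. Then
\[k-t=4(m-1),\qquad k+t=4m,\qquad|G|=8m(m-1),\qquad\beta=2m-4.\]
Suppose that $\beta>0$, that is, $m\ge3$.

The subgroup $H=\{g^2:\ g\in G\}$ has order $|G|/16=m(m-1)/2$. By Theorem~\ref{groupring}(2), the $4m-8$ elements of $S$ that are not involutions have distinct squares in $H\setminus\{e\}$. Hence $4m-7\le m(m-1)/2$, which is equivalent to $(m-2)(m-7)\ge0$. So $m\ge7$.

\medskip
{\bf Case 1: both $m-1$ and $m$ have odd prime divisors.}

Let $p\mid m-1$ and $q\mid m$ be any odd primes, and apply Lemmas~\ref{key} and~\ref{opposite}. Since $q\nmid n$, alternative (a) is impossible. So for every nontrivial $q$-character $\varphi$, the number $\theta(\varphi)$ is an integer root $x$ of $F$ divisible by $p$. Then $p$ divides $n=2(m-1)+3$, and so $p=3$.

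Thus $3$ is the only odd prime divisor of $m-1$, and $x$ is the root of $F$ divisible by $3$. In particular, $x$ does not depend on $q$. By Lemma~\ref{basic}(1), $x\equiv k\equiv-2\pmod q$ for every odd prime $q\mid m$. From $x(x+1)=4m+2$ we get
\[4m=(x-1)(x+2),\qquad4(m-1)=(x-2)(x+3).\]
An odd prime dividing $x-1$ divides $m$, hence divides $x+2$, and so equals $3$. An odd prime dividing $x-2$ divides $m-1$, and so also equals $3$. Since $3\mid x$, neither $x-2$ nor $x-1$ has an odd prime divisor. By Lemma~\ref{elem}(2), $x=3$ or $x=0$. Then $n=6$ or $n=0$, whereas $n$ is odd.

\medskip
{\bf Case 2: $m=2^a$ or $m=2^a+1$, where $a\ge3$.}

In this case $64$ divides $|G|$, so $G$ has an element of order $4$. By Lemma~\ref{small}(2), $m$ or $m+1$ is a square. Note that $2^a+2\equiv2\pmod4$ is not a square. By Lemma~\ref{elem}(1), we are left with $m=8$, $m=9$, and $m=4^b$ for $b\ge2$.

If $m=9$ or $m=4^b$, then $3$ divides $|G|$. By Lemma~\ref{small}(1), $8n+1=16m+9$ is a square. For $m=9$ this number is $153$, and for $m=4^b$ it lies strictly between $(2^{b+2})^2$ and $(2^{b+2}+1)^2$. Both are impossible.

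Finally, let $m=8$. Then $n=17$ and $|H|=28$, and $S$ has $24$ elements that are not involutions. Therefore
\[T^{(2)}=6e+H-Y\]
for a subset $Y\subseteq H$ of size $4$. A character $\psi$ of order $7$ is nontrivial on $H$, so $\theta(\psi^2)=6-\psi(Y)\ge2$. Since squaring permutes the characters of order $7$, every term of the periodic sequence $x_j=\theta(\psi^{2^j})$ is at least $2$. By \eqref{diff},
\[|x_{j+2}-x_{j+1}|\ge4|x_{j+1}-x_j|,\]
so the sequence is constant. Hence $F$ has a root in $\Q(\zeta_7)$. This is impossible, because $F$ has discriminant $137$ and the only quadratic subfield of $\Q(\zeta_7)$ is $\Q(\sqrt{-7})$.
\end{proof}

\subsection{The small cases}
\begin{proposition}\label{prop5}
For each of the eight types in Theorem~\ref{mainthm}, the listed pair $(G,S)$ gives an abelian Moore graph, and it is the only such pair up to a group isomorphism.
\end{proposition}
\begin{proof}
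For each listed pair, one checks directly that $|G|=M(\alpha,\beta,\gamma)$ and that every element of $G$ is a sum of at most two elements of $S$. Uniqueness is immediate when $|G|\le5$. In the other four cases we use Theorem~\ref{groupring}(2).

For type $(1,1,0)$, Lemma~\ref{invol} shows that $G\cong\Z_8$. Additively, $S=\{4,\pm x\}$. Since $S$ generates $G$, the element $x$ is odd, and an automorphism takes it to $1$.

For type $(2,1,0)$, we have $G\cong\Z_2^2\times\Z_3$ and $S=\{z_1,z_2,g,g^{-1}\}$, where $z_1,z_2$ are involutions. Write $g=wh$ with $w^2=e$ and $h$ of order $3$. The elements $g$, $z_1g$, $z_2g$ and $g^{-2}=h$ are distinct, so $w=z_1z_2$.

For type $(0,2,0)$, we may take $G=\Z_{13}$ and $S=\{\pm1,\pm x\}$ with $2\le x\le6$. The residues $1,2,x,2x,x-1,x+1$ must be distinct up to sign, and this happens only for $x=5$.

For type $(5,0,0)$, we have $G\cong\Z_2^4$, and $S$ contains a basis. The fifth element of $S$ cannot be the sum of two or three basis vectors, so it is the sum of all four.
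\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Suppose that $\alpha=\gamma=0$, and write $S=\{s_1^{\pm1},\dots,s_\beta^{\pm1}\}$. By Theorem~\ref{groupring}(2), the homomorphism $x\mapsto\prod_is_i^{x_i}$ maps the Lee sphere of radius two in $\Z^\beta$ bijectively onto $G$. So $\beta\in\{1,2\}$ by Theorem~\ref{LZ}. In every other case, Lemma~\ref{invol} and Propositions~\ref{prop1}--\ref{prop4} show that the type is one of the remaining six in the table. Proposition~\ref{prop5} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{oddcor}]
Since $d$ is odd, we have $\alpha\ge1$, and \eqref{bound} reads
\[|G|\le\frac{(d+1)^2}{2}-\frac{\alpha-1}{2}.\]
A graph of order $(d+1)^2/2$ would thus be an abelian Moore graph with $\alpha=1$, which Theorem~\ref{mainthm} excludes for $d\ge5$. Both $|G|$ and $(d+1)^2/2$ are even, so they differ by at least $2$. The last graph in the table has degree $5$ and order $16$.
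\end{proof}

\begin{proof}[Proof of Corollary~\ref{codecor}]
The ball of radius two about the origin in $\Z_2^\alpha\times\Z^\beta$ has $M(\alpha,\beta,0)$ points. A subgroup is a perfect code of radius two exactly when this ball maps bijectively onto the quotient group. The images of the vectors of weight one then form the connection set of an abelian Moore graph of type $(\alpha,\beta,0)$. Conversely, the connection set of such a graph defines a homomorphism $\Z_2^\alpha\times\Z^\beta\to G$ that is bijective on the ball, and its kernel is a perfect code. The list now follows from Theorem~\ref{mainthm}.
\end{proof}

\end{document}
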